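# A short proof of the imprecise-probabilistic characterization of frequentist inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin (2021) characterized frequentist procedures by means of inferential models: any nested test or confidence region with error rate control is matched or beaten by a valid plausibility measure, built from a data-generating equation and nested random sets. Here I give a short proof based on one coupling. A valid p-value can be placed above a uniform variable and, when that variable is made part of the data-generating equation, a one-sided random interval returns the p-value exactly. The argument delivers the full random set structure, needs no compatibility condition, and covers tests as a special case. It also gives the sharp form of the accompanying equality claim, which as originally stated can fail at boundary points.

*Keywords and phrases:* confidence region; coupling; inferential model; p-value; possibility measure; random set; validity.

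## 1 Introduction

Tests and confidence regions are justified by their error rates, yet they are commonly read as statements about which parameter values are plausible given the data. Theorems 6 and 7 of Martin (2021), which build on Martin and Liu (2014) and Martin (2017), give this reading a mathematical basis in terms of *inferential models* (IMs). Informally, they say the following.

**"Theorem."** *For any nested family of tests or confidence regions with error rate control, there is a valid IM, generated by an equation $X=a(\theta,U)$ and nested random sets for $U$, whose tests or regions are at least as efficient.*

There are two assertions here: a suitable plausibility measure exists, and it comes from the random set construction of Martin and Liu (2013). Short arguments are known when the second is dropped or relaxed. The appendix of Martin (2025) proves the first by using the p-value function, or confidence curve (Birnbaum 1961), as a plausibility contour, with no auxiliary variable. Closest to the present paper is Theorem 4.1 of Cui and Hannig (2022), who recover a confidence curve from a one-sided random interval. Their equation, like the generalized associations of Martin (2018), describes the curve's value and does not generate the data. For conservative curves it also contains an extra unknown function. I borrow the p-value function and the random interval from these works, and I make no claim to shorten their proofs of the weaker statements.

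For the full statement, the only argument I know is the original one. It fixes an association, pulls the acceptance regions back to the auxiliary space, and closes them. It then specifies a random set through its containment probabilities and bounds the resulting contour. Along the way it needs a compatibility condition and two separate validity theorems, and it is repeated for tests.

My proposal is to fix the random set first and choose the association to suit it. The contour then *equals* the p-value function, so validity, normalization and efficiency are inherited from the given procedure. The only tools are product measure and two standard facts, whose brief proofs are included.

Section 2 gives the definitions and Section 3 the proof. Section 4 addresses two points about the original statement. First, its supplementary claim that exact procedures are reproduced exactly is false at boundary points; I prove equality in every case where any IM can attain it. Second, the freedom to choose the association is needed, since the theorem can fail for one that is prescribed in advance, even if it is compatible. Section 5 concludes.

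## 2 Background

### 2.1 Setup and notation

Let $X\sim \mathsf P_{X|\theta}$, $\theta\in\Theta$, take values in an arbitrary measurable space $\mathbb X$, and let $\phi=\phi(\theta)$ have range $\Phi=\phi(\Theta)$. Levels $\alpha,\beta$ always lie in $[0,1]$.

A *nested family of confidence regions* consists of sets $C_\alpha(x)\subseteq\Phi$ that are non-increasing in $\alpha$, have $\bigcap_\alpha C_\alpha(x)\ne\varnothing$ for each $x$, and satisfy
$$
\mathsf P_{X|\theta}\{C_\alpha(X)\not\ni\phi(\theta)\}\le\alpha\quad\text{for all }\theta,\alpha. \tag{1}
$$
A *nested family of tests* of a non-empty proper subset $\Theta_0\subset\Theta$ consists of maps $T_\alpha:\mathbb X\to\{0,1\}$ that are non-decreasing in $\alpha$ and satisfy
$$
\mathsf P_{X|\theta}\{T_\alpha(X)=1\}\le\alpha\quad\text{for all }\theta\in\Theta_0\text{ and all }\alpha. \tag{2}
$$

### 2.2 Fused inferential models

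An *association* is a map $a$ and a parameter-free distribution $\mathsf P_U$ on a space $\mathbb U$ such that $a(\theta,U)\sim\mathsf P_{X|\theta}$ for each $\theta$. The space $\mathbb U$ carries a topology whose closed sets are measurable. For $S\subseteq\mathbb U$, write
$$
\Theta_x(S)=\{t\in\Theta: x=a(t,u)\text{ for some }u\in S\}.
$$
The following definition collects the requirements in Section 4 of Martin (2021).

**Definition 1.** A *fused IM* consists of an association and, for each $\vartheta\in\Theta$, a random set $\mathcal S_\vartheta$ taking values in a collection $\mathbb S(\vartheta)$ of subsets of $\mathbb U$, subject to four conditions.

- **P1.** The members of $\mathbb S(\vartheta)$ are closed and nested, and include $\varnothing$ and $\mathbb U$.
- **P2.** $\mathsf P(\mathcal S_\vartheta\subseteq K)=\sup\{\mathsf P_U(S):S\in\mathbb S(\vartheta),\,S\subseteq K\}$ for all $K\subseteq\mathbb U$.
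- **P3.** $\Theta_x(\mathcal S_\vartheta)\ne\varnothing$ with probability 1, for each $x$.
- **P4.** The *contour* $\pi_x(\vartheta)=\mathsf P\{\Theta_x(\mathcal S_\vartheta)\ni\vartheta\}$ has $\sup_\vartheta\pi_x(\vartheta)=1$, for each $x$.

Its plausibility measure is $\widetilde\Pi_x(A)=\sup_{\vartheta\in A}\pi_x(\vartheta)$, and it is *valid* if
$$
\mathsf P_{X|\theta}\{\widetilde\Pi_X(A)\le\alpha\}\le\alpha\quad\text{for all }\alpha,\ A\subseteq\Theta,\ \theta\in A. \tag{3}
$$

Martin assumes that the event in (3) is measurable. Without that assumption, the results of Section 3 hold with outer probability in (3). The IM's regions and tests are
$$
C_\alpha^\star(x)=\Big\{\varphi\in\Phi:\sup_{\vartheta:\phi(\vartheta)=\varphi}\pi_x(\vartheta)>\alpha\Big\},\qquad T^\star_\alpha(x)=1\{\widetilde\Pi_x(\Theta_0)\le\alpha\}.
$$

### 2.3 Two standard facts

The first is the randomized probability integral transform (e.g., Rüschendorf 2009).

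**Fact 1.** *Let $Y$ have distribution function $G$, and let $R\sim{\sf Unif}(0,1)$ be independent of $Y$. Then $V=(1-R)\,G(Y-)+R\,G(Y)$ is ${\sf Unif}(0,1)$, and $V\le G(Y)$.*

*Proof.* The inequality is clear. Given $v\in(0,1)$, choose $y$ with $G(y-)\le v\le G(y)$. Then $V\le v$ on $\{Y<y\}$ and $V\ge v$ on $\{Y>y\}$, while $\{Y=y,V<v\}$ and $\{Y=y,V\le v\}$ both have probability $v-G(y-)$. So $\mathsf P(V<v)\le v\le\mathsf P(V\le v)$ for every such $v$, which makes $V$ uniform. ∎

The second is due to Kakutani (1943). It serves only to meet the convention that *all* closed subsets of $\mathbb U$ be measurable.

**Fact 2.** *Open subsets of $[0,1]^\Theta$ are measurable for the completed product of Lebesgue measures.*

*Proof.* Write an open set $O$ as a union of non-empty open boxes $B$, each confining finitely many coordinates to intervals with rational endpoints. Take a countable subunion $O_0$ of maximal measure, so that each $B\setminus O_0$ is null. Let $J$ be the countable set of coordinates used in $O_0$, and obtain $B'$ from $B$ by dropping the constraints outside $J$. Those constraints have positive probability, so $B'\setminus O_0$ is null by independence. There are only countably many distinct sets $B'\setminus O_0$, and they cover $O\setminus O_0$. ∎

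## 3 Main results

### 3.1 Every normalized p-value function is a contour

**Lemma 1.** *Let $p_x(\vartheta)\in[0,1]$ be measurable in $x$, with*
$$
\mathsf P_{X|\vartheta}\{p_X(\vartheta)\le\alpha\}\le\alpha\ \text{ for all }\vartheta,\alpha,\qquad \sup_\vartheta p_x(\vartheta)=1\ \text{ for all }x. \tag{4}
$$
*Then there is a valid fused IM with $\pi_x(\vartheta)=p_x(\vartheta)$ for all $x$ and $\vartheta$.*

*Proof.* *A-step.* Fix $\vartheta$, take $X\sim\mathsf P_{X|\vartheta}$, and apply Fact 1 to $Y=p_X(\vartheta)$. By (4), the resulting uniform variable satisfies $V\le G(Y)\le Y$. So the law of $(X,V)$ is a probability measure on
$$
E_\vartheta=\{(x,v)\in\mathbb X\times[0,1]:v\le p_x(\vartheta)\}.
$$
Let $\mathsf P_U$ be the completed product of these laws on $\mathbb U=\prod_{t\in\Theta}E_t$. Write $u=(x_t,v_t)_{t\in\Theta}$ and put
$$
a(\vartheta,u)=x_\vartheta,
$$
so that $a(\vartheta,U)\sim\mathsf P_{X|\vartheta}$. Give $\mathbb U$ the topology induced by $u\mapsto(v_t)_{t\in\Theta}\in[0,1]^\Theta$. Its closed sets are measurable by Fact 2.

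*P-step.* For $w\in[0,1)$, the sets $S_w(\vartheta)=\{u:v_\vartheta\ge w\}$ are closed and nested, with $\mathsf P_U$-probability $1-w$. Together with $\varnothing$, they satisfy P1. Take
$$
\mathcal S_\vartheta=S_W(\vartheta),\qquad W\text{ uniform on }[0,1).
$$
For any $K$, the set $\{w:S_w(\vartheta)\subseteq K\}$ is empty or an interval with right endpoint 1. Its length is zero in the first case and the supremum of $1-w$ over its members in the second. This is P2.

*C-step.* Suppose that $p_x(t)\ge w$. Take any point of the non-empty set $S_w(\vartheta)$ and replace its $t$-th coordinate by $(x,w)\in E_t$. The new point is still in $S_w(\vartheta)$, whether or not $t=\vartheta$. Therefore
$$
\Theta_x(S_w(\vartheta))\supseteq\{t:p_x(t)\ge w\}.
$$
The right-hand side is non-empty by (4), which gives P3. Conversely, if $x=a(\vartheta,u)$ with $u\in S_w(\vartheta)$, then $w\le v_\vartheta\le p_x(\vartheta)$. Hence
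$$
\pi_x(\vartheta)=\mathsf P\{W\le p_x(\vartheta)\}=p_x(\vartheta).
$$
Now P4 is the second part of (4). Validity follows from the first part, since $\widetilde\Pi_x(A)\ge p_x(\theta)$ when $\theta\in A$. ∎

### 3.2 Confidence regions

Put $C_{\alpha+}(x)=\bigcup_{\beta>\alpha}C_\beta(x)$, an empty union being empty.

**Theorem 1.** *For every nested family of confidence regions, there is a valid fused IM with*
$$
C^\star_\alpha(x)=C_{\alpha+}(x)\subseteq C_\alpha(x)\quad\text{for all }x,\alpha.
$$

*Proof.* Let
$$
p_x(\vartheta)=\sup\{\alpha:C_\alpha(x)\ni\phi(\vartheta)\},\qquad\sup\varnothing=0, \tag{5}
$$
so that
$$
p_x(\vartheta)>\alpha\iff\phi(\vartheta)\in C_{\alpha+}(x). \tag{6}
$$
By nesting, $C_{\alpha+}\subseteq C_\alpha$, and the union defining $C_{\alpha+}$ can be taken over rational $\beta$, so $p$ is measurable in $x$. By (1) and (6), $\mathsf P_{X|\vartheta}\{p_X(\vartheta)\le\alpha\}\le\beta$ for every $\beta>\alpha$. Also, $p_x(\vartheta)=1$ whenever $\phi(\vartheta)\in\bigcap_\alpha C_\alpha(x)$. Thus (4) holds, and Lemma 1 gives a valid fused IM with contour $p$. By (6), its regions are $C_{\alpha+}$. ∎

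### 3.3 Tests

Put $T_{\alpha+}(x)=\min_{\beta>\alpha}T_\beta(x)$, an empty minimum being 1.

**Theorem 2.** *For every nested family of tests, there is a valid fused IM with*
$$
T^\star_\alpha(x)=T_{\alpha+}(x)\ge T_\alpha(x)\quad\text{for all }x,\alpha.
$$

*Proof.* Set $C_\alpha(x)=\Theta\setminus\Theta_0$ if $T_\alpha(x)=1$, and $C_\alpha(x)=\Theta$ otherwise. These sets are nested, contain $\Theta\setminus\Theta_0\neq\varnothing$, and satisfy (1) for $\phi(\theta)=\theta$ by (2). For the IM of Theorem 1, $T_\alpha^\star(x)=0$ if and only if $C_{\alpha+}(x)$ meets $\Theta_0$, that is, if and only if $T_\beta(x)=0$ for some $\beta>\alpha$. The inequality follows from nesting. ∎

## 4 Technical remarks

Nothing in this section is needed for the proofs above.

### 4.1 On the equality claim

Martin's theorems add that $C_\alpha^\star=C_\alpha$ when the coverage function
$$
\varphi\mapsto\inf_{\theta:\phi(\theta)=\varphi}\mathsf P_{X|\theta}\{C_\alpha(X)\ni\varphi\}
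$$
is identically $1-\alpha$, and that $T_\alpha^\star=T_\alpha$ when the size is exactly $\alpha$. This needs a correction.

Take *any* IM with $C^\star_\beta\subseteq C_\beta$ at all levels. Its regions are strict level sets, so
$$
C^\star_\alpha(x)=\bigcup_{\beta>\alpha}C^\star_\beta(x)\subseteq C_{\alpha+}(x).
$$
Equality with $C_\alpha$ is therefore impossible unless $C_\alpha=C_{\alpha+}$. For $X\sim{\sf N}(\theta,1)$ and $0<\alpha<1$, the closed interval $x\pm z_{1-\alpha/2}$ has exact coverage, but $C_{\alpha+}(x)$ is the open interval. So the original claim fails at the endpoints. In the same way, $T^\star_\beta\ge T_\beta$ at all levels forces $T_\alpha^\star\ge T_{\alpha+}$, and the exact test $1\{|x|>z_{1-\alpha/2}\}$ of $\theta=0$ is a counterexample.

Theorems 1 and 2 attain these two bounds. Hence *they give equality whenever any IM that dominates the given procedure does*, with no exactness assumption.

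For exact procedures, the original claim does hold in terms of error rates. Validity and inclusion give
$$
1-\alpha\le\mathsf P_{X|\theta}\{C^\star_\alpha(X)\ni\phi(\theta)\}\le\mathsf P_{X|\theta}\{C_\alpha(X)\ni\phi(\theta)\}.
$$
If the coverage function of $C_\alpha$ is identically $1-\alpha$, then so is that of $C^\star_\alpha$. Moreover, the two coverage events agree almost surely at each $\theta$ where $C_\alpha$ is exact. The same applies to tests, through the reduction in Theorem 2.

### 4.2 Efficiency gains

The original construction can strictly improve a conservative procedure, and that benefit is retained here. With $p$ as in (5), let
$$
q_x(\vartheta)=\mathsf P_{X|\vartheta}\{p_X(\vartheta)\le p_x(\vartheta)\}. \tag{7}
$$
Then $q\le p$ by (4), and $q=1$ wherever $p=1$. In the notation of the A-step, $q_X(\vartheta)=G(Y)\ge V$. So $q$ satisfies (4) and, by Lemma 1, is itself the contour of a valid fused IM. For the Clopper–Pearson intervals, $q$ is the acceptability function of Blaker (2000), the improvement obtained in Section 7.1 of Martin (2021).

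### 4.3 Can the association be prescribed?

For a given association, put $A_\alpha(\vartheta)=\{u:C_\alpha(a(\vartheta,u))\ni\phi(\vartheta)\}$. Martin calls the association *compatible* if $\Theta_x(\operatorname{clos}A_\alpha(\vartheta))\ne\varnothing$ for all $x,\vartheta,\alpha$. His statement assumes that such an association exists, and his proof builds the IM on it. The following examples, both with $\phi(\theta)=\theta$, show that this cannot always be done.

*Normalization can fail.* Let $\Theta=\mathbb X=\{0,1,2\}$ and $U\sim{\sf Ber}(1/3)$. Take $a(\theta,u)=\theta+u \bmod 2$ for $\theta\in\{0,1\}$, and $a(2,u)=2$. Put $C_\alpha(x)=\{2\}$ if $x=0$ and $\alpha>2/3$, and $C_\alpha(x)=\Theta$ otherwise. This is a nested family of confidence regions. Compatibility holds because every $A_\alpha(\vartheta)$ and every $\Theta_x(\{u\})$ is non-empty. Whatever random sets are used, $\pi_0(2)=0$, and the inclusion $C_\alpha^\star\subseteq C_\alpha$ forces $\pi_0(0),\pi_0(1)\le2/3$. So P4 fails.

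*Closedness can fail.* Let $X=\theta+U$ with $U\sim{\sf N}(0,1)$ on the usual real line. For $\alpha>0$, delete the point $x-1$ from the closed interval $x\pm z_{1-\alpha/2}$. Coverage, nesting and compatibility are unaffected. Suppose that a valid fused IM on this association has $C^\star_\alpha\subseteq C_\alpha$ for all $\alpha$, and let
$$
f(u)=\pi_u(0)=\mathsf P(\mathcal S_0\ni u),\qquad r(u)=\mathsf P(|U|\ge|u|).
$$
Inclusion gives $f\le r$ and $f(1)=0$. Validity gives $\mathsf E f(U)\ge\frac12=\mathsf E\,r(U)$, so $f=r$ almost everywhere. Choose $u_n\to1$ with $f(u_n)=r(u_n)$. Since $\mathcal S_0$ is closed, Fatou's lemma gives $f(1)\ge\limsup_n f(u_n)=r(1)>0$, a contradiction.

Once these two obstacles are excluded, the prescribed association can be kept, again with a short proof.

**Proposition 1.** *Take a nested family of confidence regions, with $p$ as in (5), and a compatible association. Suppose that each $A_\alpha(\vartheta)$ is closed, and that each $x$ lies in $a(\vartheta,\mathbb U)$ for some $\vartheta$ with $p_x(\vartheta)=1$. Then some valid fused IM on this association has $C_\alpha^\star\subseteq C_\alpha$ for all $\alpha$.*

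*Proof.* Fix $\vartheta$, let $h(u)=p_{a(\vartheta,u)}(\vartheta)$, and take $\mathcal S_\vartheta=\{u:h(u)\ge h(U)\}$ with $U\sim\mathsf P_U$. For $w\in[0,1]$, the sets $\{h\ge w\}=\bigcap_{\alpha<w}A_\alpha(\vartheta)$ are closed and nested, and they contain $A_1(\vartheta)$. After adjoining $\varnothing$, this gives P1 and, by compatibility, P3. The set $I=\{w:\{h\ge w\}\subseteq K\}$ is an upper interval of $[0,1]$, so $\mathsf P\{h(U)\in I\}=\sup_{w\in I}\mathsf P_U\{h\ge w\}$, which is P2.

Next, $\vartheta\in\Theta_x(\mathcal S_\vartheta)$ exactly when $x\in a(\vartheta,\mathbb U)$ and $h(U)\le p_x(\vartheta)$. So
$$
\pi_x(\vartheta)=q_x(\vartheta)\,1\{x\in a(\vartheta,\mathbb U)\}\le p_x(\vartheta).
$$
This gives the inclusion and, by the last hypothesis, P4. At $X=a(\vartheta,U)$ the indicator equals 1, so validity follows because $q$ satisfies (4). ∎

## 5 Conclusion

The characterization of frequentist procedures by IMs rests on the fact that a valid p-value can be coupled to lie above a uniform variable. Once that coupling is used as the association, the random sets are intervals in a single coordinate and the contour can be read off. No compatibility condition is needed, so constrained problems such as the non-central chi-square example of Martin (2021, Sec. 6.1) are covered as soon as the regions share a point. Lemma 1 also shows that the contour-only characterization in Martin (2025) and the random set characterization in Martin (2021) describe the same class of plausibility measures. The product space is only a device for the proof, since computing the IM requires nothing beyond (5) or (7).
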